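# Recognition of Unit Bar Visibility Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit bar visibility graphs ($\mathsf{UBV}$) describe vertical visibility among horizontal segments of equal length. We prove that recognising them is NP-complete, which answers a question from the survey of Ghosh and Goswami. This holds for graphs of bounded degree, whether or not sight lines must have positive width. We also recognise $\mathsf{UBV}$ in time $N^{O(k)}$ on $N$-vertex graphs of treewidth $k$, and hence in time $2^{O(\sqrt N\log N)}$ in general. Time $2^{o(\sqrt N)}$ would refute the Exponential-Time Hypothesis.

## 1 Introduction

In a bar visibility representation of a graph, every vertex is a horizontal segment, called a bar, and two vertices are adjacent exactly when an unobstructed vertical strip joins their bars. This paper concerns the case in which all bars have the same length.

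Bars of arbitrary length are well understood. Wismath [16] and Tamassia and Tollis [14] showed that a graph has a representation if and only if it has a planar embedding with all cut vertices on one face, and this can be tested in linear time. The problem becomes NP-complete if sight lines of width zero count as visibilities [1], or if some bars are prescribed in advance [4].

Much less is known for bars of equal length. Dean and Veytsel [8] introduced unit bar visibility graphs and determined the trees, complete graphs and complete bipartite graphs among them. Dean, Gethner and Hutchinson [7] treated triangulated polygons, and Gaub, Rose and Wenger [10] studied representations with several unit bars per vertex. Ghosh and Goswami ask whether recognition is NP-complete [11, Open Problem 18]. To our knowledge, the question has remained open.

The closest hardness result concerns unit squares that see both horizontally and vertically [6]. Casel, Fernau, Grigoriev, Schmid and Whitesides [3] proved that recognising the resulting graphs is NP-complete. Their key idea is to assemble a rigid skeleton from subgraphs with essentially unique layouts, leaving only binary choices. These choices encode a not-all-equal assignment for a formula in which every clause is listed twice. Their construction lets horizontal sight lines cross vertical ones, and bars offer no such possibility.

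We carry this idea over to bars and prove that recognition is NP-complete. The skeleton is made rigid by replacing bars with paths on three vertices. The binary choice is the vertical order of two overlapping bars. Information is carried by strict inequalities between the horizontal offsets of bars, and this lets a clause pass across a variable although the graph is planar. The arrangement of variables and clauses in a matrix follows the logic engine [2, 9]. The relation between faces and bar ends that we use goes back to [13, 14]. We complement the reduction with an algorithm whose running time is optimal up to a logarithmic factor in the exponent, assuming the Exponential-Time Hypothesis (ETH).

The main text gives the constructions and explains the arguments. Full proofs are in the Appendix.

## 2 Preliminaries

A *bar* is a closed horizontal segment of positive length. Its *span* is its projection to the horizontal axis, and its *depth* is its vertical coordinate, which grows downwards. A bar *crosses* an abscissa $\xi$ if $\xi$ is interior to its span. A *layout* is a finite set of pairwise disjoint bars. It is a *unit layout* if all bars have length $1$.

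The *stack* at $\xi$ lists, from top to bottom, the bars whose spans contain $\xi$. Two bars *see* each other if they are consecutive in the stack at some abscissa where no bar ends. A layout *represents* the graph of this relation, and $\mathsf{UBV}$ is the class of graphs represented by unit layouts. If the stacks at all abscissae are admitted, we obtain the variant $\mathsf{UBV}_s$ with sight lines of width zero. A layout is *clean* if no left end has the same abscissa as a right end. We write $\mathrm{Rec}(\mathfrak G)$ for the recognition problem of a class $\mathfrak G$, and $N$ for the number of vertices.

A *window* of two bars is a maximal open rectangle that meets no bar and has its upper side in one of them and its lower side in the other. Two bars see each other if and only if they have a window. A layout is *simple* if no two bars have more than one window. Unit layouts are simple, since a bar separating two windows would be shorter than the two bars that they join.

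We obtain a plane drawing of the graph of a simple layout by drawing a vertical segment through the middle of each window and treating the bars as vertices. Faces of a layout are faces of this drawing. A bar is *enclosed* if every abscissa of its span is crossed by some bar above it and by some bar below it.

Remove from a vertical line all points at which bars cross it. A remaining component that contains an end of a bar is a *seam*. A bar *touches* a seam if it has an end in the seam or contains an endpoint of the seam. The seams through the left and right ends of a bar $z$ are $\lambda(z)$ and $\rho(z)$.

In *positive NAE-SAT*, we are given variables $x_1,\dots,x_n$ and clauses $c_1,\dots,c_m\subseteq\{x_1,\dots,x_n\}$. The task is to find an assignment that gives every clause a true and a false variable. There is a standard linear reduction from 3SAT: take a variable for each literal, a clause for each complementary pair, and one further variable that is added to every original clause. The problem is therefore NP-hard, and under ETH it cannot be solved in time $2^{o(n+m)}$ [12].

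## 3 Combinatorial Properties of Layouts

We first relate the two notions of visibility and bound the precision that a layout needs.

**Proposition 1.**

1. A graph is in $\mathsf{UBV}_s$ if and only if it has a clean unit layout. In particular, $\mathsf{UBV}_s\subseteq\mathsf{UBV}$.
2. For either notion of visibility, a representable graph has a unit layout with distinct depths in $\{1,\dots,N\}$ and left ends in $\{0,\frac1N,\frac2N,\dots,2N\}$.

Every bounded face of a layout has a well-defined abscissa. The next lemma states this in the form that we need.

**Lemma 1.** Every simple layout has the following properties.

1. The left and right sides of the window of an edge $e$ lie along seams, denoted by $\lambda(e)$ and $\rho(e)$.
2. The bars touching a bounded seam $\sigma$ form a cycle $C_\sigma$ that bounds a bounded face. This is a bijection between bounded seams and bounded faces.
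3. A bar $z$ is enclosed if and only if it is not incident with the unbounded face. In that case, the faces around $z$ are those of the seams touching $z$. In cyclic order, their abscissae increase strictly from $\lambda(z)$ to $\rho(z)$ and then decrease strictly.

Unit length also limits the number of seams that bars can share.

**Lemma 2.** In a unit layout, at most two unbounded seams have their endpoint on the upper side of a given bar, and likewise for the lower side. Any two bars touch at most two common seams.

## 4 The Recognition Problem

Membership in NP follows by guessing a layout as in Proposition 1(2). A similar discretisation is used for squares in [3].

**Theorem 1.** $\mathrm{Rec}(\mathsf{UBV})$ and $\mathrm{Rec}(\mathsf{UBV}_s)$ are in NP.

Hardness is proved in two steps. We first encode a formula by a system of inequalities drawn on a grid. We then turn this system into a graph.

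### 4.1 Wirings

A *wiring* has finitely many *pieces*. Each piece has an integer column and an integer depth, and pieces in the same or in neighbouring columns have different depths. A piece in column $t$ has a left end on *axis* $t$ and a right end on axis $t+1$. The ends on each axis are ordered by depth. The wiring also specifies switches and joints.

- A *right switch* is a triple $(a,u,b)$ of pieces in one column whose right ends are consecutive on their axis, from top to bottom. A *left switch* is defined in the same way with left ends. We call $u$ the *pivot*, and $a$ and $b$ the upper and lower *port*. The end of $u$ on that axis is *loose*. No piece belongs to two switches.
- The ends that are not loose are partitioned into *joints*. A joint is a block of consecutive ends on one axis, directed either upwards or downwards.

We impose two conditions.

**(W1)** No two pieces have both their left ends in a common joint and their right ends in a common joint.

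**(W2)** Every joint contains at most one end of a piece that belongs to a switch.

A *setting* $\pi$ selects one port of every switch. It defines a digraph $D_\pi$ on the pieces, with the following arcs:

- $z\to z'$ whenever an end of $z'$ directly follows an end of $z$ in the direction of a joint;
- for every right switch, an arc from the pivot to the selected port;
- for every left switch, an arc from the selected port to the pivot.

The wiring is *solvable* if some $D_\pi$ is acyclic. One should think of an arc $z\to z'$ as saying that $z'$ is displaced further to the right than $z$.

Let $F$ be an instance of positive NAE-SAT. The wiring $\mathcal W_F$ has a *tile* $(i,j)$ for all $1\le i\le n$ and $1\le j\le 2m$. Tiles with the same $i$ form a *row*, and tiles with the same $j$ form a *track*. Tracks $j$ and $m+j$ both belong to clause $c_j$.

Tile $(i,j)$ has nineteen pieces, at depths $19(i-1)+1,\dots,19i$ in the order

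$$f_5,\ f_4,\ f_3,\ f_2,\ f_1,\ p_2,\ p_3,\ a',\ u',\ r_5,\ s_5,\ b',\ f_0,\ a,\ g_0,\ u,\ b,\ q_0,\ q_5 .$$

A piece with subscript $t$ lies in column $6j+t$. The triple $(a,u,b)$ is a right switch in column $6j+1$, and $(a',u',b')$ is a left switch in column $6j+4$.

The table lists the ends on each axis from top to bottom. Brackets enclose joints, and arrows give their directions. A superscript minus refers to tile $(i,j-1)$. The first line also applies to $j=2m+1$, and pieces that do not exist are omitted.

| Axis | Ends |
|---|---|
| $6j$ | $[f_5^-\leftarrow r_5^-]\quad[s_5^-\to f_0\to g_0]\quad[q_0\to q_5^-]$ |
| $6j+1$ | $[f_1\to f_0]\quad[a]\quad[g_0\to u]\quad[b\to q_0]$ |
| $6j+2$ | $[f_2\to f_1]\quad[p_2\leftarrow a]\quad u\quad[b]$ |
| $6j+3$ | $[f_3\to f_2]\quad[p_2\to p_3]$ |
| $6j+4$ | $[f_4\to f_3]\quad[p_3\to a']\quad u'\quad[b']$ |
| $6j+5$ | $[f_5\to f_4]\quad[a']\quad[u'\to r_5\to s_5]\quad[b'\leftarrow q_5]$ |

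Next we add a wire that leads from the bottom of the tracks back to their top. For $5\le t\le 12m+5$, column $t$ receives a piece $\alpha_t$ at depth $t-12m-5$ and a piece $\beta_t$ at depth $19n+12m+6-t$. We add the downward joints $[\alpha_t\to\alpha_{t+1}]$ and $[\beta_{t+1}\to\beta_t]$, and the upward joint $[\alpha_5\leftarrow\beta_5]$ on axis $5$. The two remaining ends are joints on their own.

Finally, we merge some joints with the next joint below them on the same axis. All merged joints are directed downwards.

- On every axis $6j+3$, the joint $[\alpha_{6j+2}\to\alpha_{6j+3}]$ is merged in this way.
- The joint $[p_2\to p_3]$ of tile $(i,j)$ is merged, unless $j\le m$ and $x_i\in c_j$. The new arc is the *upper link* of the tile.
- The joint $[b]$ on axis $6j+2$ of tile $(i,j)$ is merged, unless $j>m$ and $x_i\in c_{j-m}$. The new arc is the *lower link* of the tile.

A directed path descending a track leaves each tile through the selected port of its right switch. To avoid a cycle, some tile of the track must select a port whose link is missing. The left switches make the selections in a row consistent enough to define a truth value.

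**Lemma 3.** $\mathcal W_F$ is a wiring with $O(nm)$ pieces and at most four ends per joint. It is solvable if and only if $F$ has a not-all-equal assignment.

### 4.2 From Wirings to Graphs

Let $\mathcal W$ be a wiring, translated so that its columns lie in $\{1,\dots,K\}$. We pad it with three *rails*, two above all other pieces and one below, in disjoint ranges of depth. A rail has one piece in each column $0,\dots,K+1$, with depth increasing from left to right. On each axis $1,\dots,K+1$, its two ends form a downward joint. Its other two ends are joints on their own. Rails preserve (W1), (W2) and solvability.

An *offset function* $\omega$ assigns a number in $(0,\frac18)$ to every end, with distinct values on each axis. It is *admissible* for a setting $\pi$ if both of the following hold:

- it increases along every joint;
- for every right (left) switch, the loose end has a smaller (larger) offset than the end of the selected port on the same axis.

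The two ends of a piece may receive different offsets. Hence every setting has admissible offsets, even if $\mathcal W$ is not solvable.

Put $\eta=1/(8(K+2))$ and $J_t=[t-\frac12+t\eta,\ t+\frac12+t\eta]$. For admissible $\omega$, we build a layout $L(\pi,\omega)$ in four steps.

1. Every piece becomes a bar at its depth. An end on axis $t$ with offset $\omega$ gets abscissa $t+\omega$.
2. On axis $t$, we place *separators* with span $J_t$. One lies $\frac12$ above the first end. One lies $\frac12$ below the last end of each joint, unless the next end is loose.
3. Every switch with its loose end on axis $t$ receives a *tongue* $\tau$ with span $J_t$. The tongue lies $\frac14$ below the pivot if the upper port is selected, and $\frac14$ above it otherwise.
4. All bars other than pivots and tongues are called *rigid*. Each is replaced by three *copies* with the same span, at vertical displacements $-\frac1{16}$, $0$ and $\frac1{16}$.

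Separators and tongues are called *dividers*. All ends of pieces on axis $t$ lie in the *zone* $[t,t+\frac18]$, which every divider of that axis covers. Between $J_t$ and $J_{t+1}$ there is a *gap*, which is crossed only by the pieces of column $t$.

```
   upper port selected              lower port selected

 a      ============              a   ============
 u     ============               τ          ============
 τ          ============          u     ============
 b   ============                 b      ============
```
*Figure 1: The two states of a right switch, before tripling. In both, all pairs except $a,b$ see each other.*

**Lemma 4.** All layouts $L(\pi,\omega)$ with admissible $\omega$ represent the same graph $G(\mathcal W)$.

If $D_\pi$ is acyclic, then a topological order lets us give both ends of every piece the same offset. All bars then have length $1$.

**Lemma 5.** If $\mathcal W$ is solvable, then $G(\mathcal W)$ has a clean unit layout.

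For the converse, we must control an arbitrary unit layout $L$ of $G(\mathcal W)$. We compare it with a fixed layout $L_0=L(\pi_0,\omega_0)$, where $\pi_0$ selects all upper ports and $\omega_0$ is admissible. The first step is to recover the faces. It is a variant of Tutte's observation that an induced non-separating cycle bounds a face in every embedding [15].

**Lemma 6.** The layout $L_0$ is simple. For every bounded seam $\sigma$ of $L_0$, the cycle $C_\sigma$ bounds a bounded face of $L$.

By Lemma 1, this face belongs to a seam of $L$. Let $h(\sigma)$ be the abscissa of that seam. From now on, $\lambda$ and $\rho$ refer to $L_0$.

The *inner* bars are the pieces outside the topmost and bottommost rails, the tongues, and the separators on axes $1,\dots,K+1$ other than the first and last of each axis. The middle copy of an inner rigid bar has degree two, so its two faces have abscissae that differ by exactly $1$. This fixes the order of all faces around the other two copies, up to reversal. The direction then propagates from bar to bar.

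**Lemma 7.** After reflecting $L$ if necessary, every inner rigid bar $z$ satisfies $h(\rho(z))=h(\lambda(z))+1$. Moreover, $h(\lambda(e))<h(\rho(e))$ for every edge $e$ incident with a copy of $z$.

The only relevant edges whose direction remains open are those between a pivot and its tongue. They determine a setting.

**Lemma 8.** If $G(\mathcal W)\in\mathsf{UBV}$, then $\mathcal W$ is solvable.

Applying these lemmas to $\mathcal W_F$ gives the main result.

**Theorem 2.** $\mathrm{Rec}(\mathsf{UBV})$ and $\mathrm{Rec}(\mathsf{UBV}_s)$ are NP-complete, even for planar graphs of bounded degree. Under ETH, neither can be solved in time $2^{o(\sqrt N)}$.

In particular, it is NP-hard to approximate the unit bar visibility number of [10] within any factor below $2$, since this number is $1$ exactly for the graphs in $\mathsf{UBV}$.

### 4.3 An Almost Optimal Algorithm

The obstacle to dynamic programming is that any two non-adjacent bars must be kept from seeing each other. For connected graphs, a single numerical inequality can replace all these conditions.

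**Lemma 9.** A connected graph $G=(V,E)$ is in $\mathsf{UBV}$ if and only if there are integers $0\le x_v\le 2N^2$ and $1\le y_v\le N$ for $v\in V$, non-empty integer intervals $I_e$ for $e\in E$, and vertices $s,t$ that satisfy the following conditions, where $S_v=\{x_v+1,\dots,x_v+N\}$.

- **(C1)** Every edge $e=vw$ has $y_v\ne y_w$ and $I_e\subseteq S_v\cap S_w$.
- **(C2)** For every $v$, the intervals $I_{vw}$ with $y_w<y_v$ are pairwise disjoint, and so are those with $y_w>y_v$.
- **(C3)** $\sum_{e\in E}|I_e|\ \ge\ N^2-(x_t-x_s+N)$.

These data can be found along a tree decomposition. At a vertex of high degree, checking (C2) might seem to require a large record. Lemma 2 and planarity show that linearly many intervals per bag suffice.

**Theorem 3.** $\mathrm{Rec}(\mathsf{UBV})$ can be solved in time $N^{O(k)}$ on graphs of treewidth $k\ge1$, and in time $2^{O(\sqrt N\log N)}$ on all graphs.

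## 5 Conclusions

Theorems 2 and 3 determine the complexity of $\mathrm{Rec}(\mathsf{UBV})$ under ETH, up to a logarithmic factor in the exponent. We do not know which of the two bounds is the true one. We have not optimised the degree bound, and the case of maximum degree three is open.

The reduction depends on the lengths being exactly equal: every graph $G(\mathcal W)$ has layouts whose lengths are arbitrarily close to $1$. It would be interesting to know whether recognition remains hard when lengths may vary within a fixed ratio greater than $1$. Our argument also uses non-edges throughout, so it does not apply to subgraphs of unit bar visibility graphs.

## Appendix

### Proof of Proposition 1 and Theorem 1

(1) In a clean layout, the stack at an end equals the stack slightly to its left or slightly to its right. So the two notions of visibility agree.

Conversely, take a unit layout with sight lines of width zero. Multiply the abscissae of all left ends by $1-\varepsilon$, keeping the lengths equal to $1$. For small $\varepsilon>0$, the order of the ends changes in only one way: a left end that coincided with a right end now precedes it. The new layout is clean and has the same set of stacks.

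(2) The graph depends only on the order of the ends and on the order of the depths. Bars of equal depth have disjoint spans, so we may replace depths by ranks and break ties arbitrarily.

Translate the components of the union of the spans so that the first starts at $0$ and consecutive ones are at distance $1$. All left ends now lie in $[0,2N-2]$. The order of the ends is determined by the integer parts of the left ends and by the order of their fractional parts. We may therefore replace the distinct fractional parts, in increasing order, by $0,\frac1N,\frac2N,\dots$

Such a layout has polynomial size and can be checked in polynomial time, which proves Theorem 1. ∎

### Proof of Lemma 1

(1) Let a window have a vertical side at $\xi$. By maximality, some bar has an end on this closed side. No bar crosses $\xi$ strictly between the two bars joined by the window, since it would meet the window. So the side lies along a seam.

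(2) A seam meets no window. We can walk along it, making a small detour around each bar end, without meeting the drawing. Thus every seam belongs to one face, and unbounded seams belong to the unbounded face.

Let $\sigma$ be bounded. Consider the stacks immediately to its left and right, between the two bars containing its endpoints. They give two internally disjoint paths, which are not both single edges. These paths form $C_\sigma$. The region enclosed by $C_\sigma$ consists of $\sigma$ and the adjacent halves of the windows of $C_\sigma$. It is therefore a face, and it contains no other seam.

Conversely, a bounded face borders on some drawn edge. It contains half of that edge's window, and hence belongs to the adjacent seam. This seam must be bounded.

(3) Suppose that some abscissa of the span of $z$ is crossed by no bar above $z$. The upward ray from there, with detours around ends, shows that $z$ is on the unbounded face. The same applies below $z$.

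If $z$ is enclosed, all seams touching it are bounded, and windows cover both of its sides. Consecutive windows on one side share a seam. The two leftmost windows share $\lambda(z)$, and the two rightmost share $\rho(z)$. This accounts for all faces around $z$ and gives the stated order. ∎

### Proof of Lemma 2

Suppose that there are three seams of either kind. Their abscissae are distinct, say $\xi_1<\xi_2<\xi_3$, and they lie in the span of one bar. Hence $\xi_2-\xi_1<1$ and $\xi_3-\xi_2<1$.

The middle seam is an open ray starting at the given bar, or the open segment between the two given bars. It contains an end of some bar. That bar has length $1$, so it crosses $\xi_1$ or $\xi_3$ and cuts the corresponding seam. This is a contradiction. ∎

### Proof of Lemma 3

The size bounds and (W2) can be read from the table. For (W1), the pairs of pieces whose left ends share a joint are the following:

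- $f_0,g_0$ and $r_5,s_5$ within a tile;
- $\alpha_5,\beta_5$;
- two pieces of a column $6j+3$ that lie in a merged joint.

In every case, their right ends lie in different joints.

Given a setting, call a tile *up* if its right switch selects $a$, and *down* otherwise. A tile *interrupts* its track if it is up and has no upper link, or down and has no lower link.

**From a setting to an assignment.** Let $D_\pi$ be acyclic. If tile $(i,j)$ is up, its left switch selects $b'$. Otherwise we would have the cycle

$$u\to a\to p_2\to p_3\to a'\to u'\to r_5\to f_5\to\dots\to f_0\to g_0\to u .$$

If the left switch of $(i,j-1)$ selects $b'$, then $(i,j)$ is up. Otherwise we would have the cycle

$$u\to b\to q_0\to q_5^-\to b'^-\to u'^-\to r_5^-\to s_5^-\to f_0\to g_0\to u .$$

Thus all tiles to the right of an up tile are up. Set $x_i$ to true exactly when tile $(i,m)$ is up.

Every track is interrupted. Otherwise a path from $\alpha_{6j+3}$ would descend track $j$ through its pivots $u$, selected ports and links. It would reach the $\beta$-pieces and return through $\beta_5\to\alpha_5$, closing a cycle.

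Let $j\le m$. A tile $(i,j)$ that interrupts track $j$ is up and has $x_i\in c_j$, so $x_i$ is true. A tile $(i',m+j)$ that interrupts track $m+j$ is down and has $x_{i'}\in c_j$, so $x_{i'}$ is false. Hence $c_j$ is satisfied.

**From an assignment to a setting.** Throughout row $i$, select $a$ and $b'$ if $x_i$ is true, and select $b$ and $a'$ otherwise. Then every track is interrupted.

No cycle contains a pivot $u'$. To see this, follow arcs backwards from $u'$. The only possible walk is $u',b',q_5,q_0,b$ in a true row, where $q_0$ and $b$ belong to the next tile if there is one. In a false row, it is $u',a',p_3,p_2,a$. Either walk ends at a piece with no incoming arc.

The pieces $r_5,s_5,f_5,f_4$ can be reached only through $u'$. The pieces $q_0,q_5,b',a'$ lead only to $u'$ or to a dead end. So none of these lies on a cycle.

After they are deleted, every arc other than $\beta_5\to\alpha_5$ advances along the $\alpha$-pieces, into or through a single track, or along the $\beta$-pieces. A cycle would therefore have to descend a whole track through selected ports. This is impossible, since every track is interrupted. ∎

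### Proof of Lemma 4

Tripling affects the graph in a way that depends only on which neighbours of a rigid bar lie above it and which lie below. This does not depend on $\pi$ or $\omega$, so we may ignore step 4.

Shorten every pivot by removing the part of its span that is interior to the span of its tongue. The position of the tongue relative to the pivot is now irrelevant. Outside the zones, the stacks do not depend on $\omega$. Within a zone, the dividers cut every stack into parts, each belonging to a single joint. The visibilities in such a part depend only on the order of the offsets in the joint, and this order is prescribed. So the shortened layout represents a graph that is independent of $\pi$ and $\omega$.

Now restore a pivot $u$, and suppose that the upper port $a$ is selected. The other case is symmetric. Along the restored part, $a$ is directly above $u$ and the tongue $\tau$ is directly below it. The edge $au$ was already present, through the gap. The edge $a\tau$ survives, because admissibility makes $a$ extend beyond the loose end of $u$. So the only change is the new edge $u\tau$, whichever port is selected. ∎

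### Proof of Lemma 5

Let $D_\pi$ be acyclic. Assign distinct numbers in $(0,\frac18)$ to the pieces, increasing along all arcs, and use each number as the offset of both ends of its piece. These offsets are admissible, and all bars of $L(\pi,\omega)$ have length $1$.

Offsets on each axis are distinct, the intervals $J_t$ are pairwise disjoint, and no $J_t$ ends in a zone. Hence the layout is clean. By Lemma 4, it represents $G(\mathcal W)$. ∎

### Proof of Lemma 6

We use the following observation.

$(*)$ *Any two pieces of one column have a divider between them on at least one of their two axes.*

If neither piece is a pivot, this is (W1). For a pivot, consider the axis of its end that is not loose. By (W2), dividers separate it there from both ports, and hence from the rest of its column.

**$L_0$ is simple.** Suppose that two bars have two windows. Then some bar between them has its span in the interior of both of their spans. All bars are longer than $\frac78$, and dividers on one axis have equal spans. So the three bars come from pieces of one column, and the two windows lie in the two zones of that column. This contradicts $(*)$.

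Now let $\sigma$ be a bounded seam of $L_0$ with abscissa $\xi$, and put $C=C_\sigma$. The *top* and *bottom* of $C$ are the bars containing the endpoints of $\sigma$.

**$C$ is induced.** The ends in $\sigma$ are all left ends or all right ends, and their bars have identical spans. So $C$ consists of a path from its top through these bars to its bottom, together with the edge from top to bottom. Any chord would be blocked by one of these bars.

**Every vertex $z\notin C$ is joined to a vertex of degree one by a path avoiding $C$.** On each axis, the highest copy of the first separator and the lowest copy of the last separator have degree one. Hence each stack at an abscissa $t\pm\frac14$ begins and ends with a vertex of degree one. Every bar belongs to such a stack.

If the depth of $z$ is not strictly between those of the top and bottom of $C$, we follow such a stack away from $C$. Otherwise the span of $z$ lies strictly on one side of $\xi$. By symmetry, assume that it lies to the left.

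If $z$ comes from a divider on axis $t$, consider the stack at $t-\frac14$. All its bars end to the left of $\xi$, so it avoids $C$.

If $z$ comes from a piece in column $t$, follow the stack at $t+\frac14$ upwards to the first divider. This divider ends to the left of $\xi$, so it is not on $C$, and one of the previous cases applies to it. Suppose that a bar $z'$ passed on the way lies on $C$. It comes from another piece of column $t$, and $\xi$ lies in the zone of axis $t+1$. No divider of axis $t$ lies between $z$ and $z'$, by the choice of the walk. No divider of axis $t+1$ lies between them either, since it would cut $\sigma$. This contradicts $(*)$.

**Conclusion.** In $L$, a vertex of degree one has no neighbour above it or none below it. It is therefore incident with the unbounded face. By the paths just found, every vertex not on $C$ lies outside $C$ in the drawing of $L$. Since $C$ has no chord, its interior is a face. ∎

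### Proof of Lemma 7

Every inner bar is enclosed in $L_0$. Indeed, each abscissa of its span is crossed above it by a first separator or by a piece of the topmost rail. The same holds below it, with last separators and the bottommost rail.

Let $v$ be a vertex of degree $k$ that comes from an inner bar. By Lemma 1, it touches $k$ bounded seams of $L_0$. By Lemma 6, their cycles bound $k$ distinct bounded faces of $L$, each using the same two edges at $v$ as before. These are all the faces around $v$ in $L$, and their cyclic order is unchanged up to reversal. Applying Lemma 1(3) to $L$ gives:

$(**)$ *The values of $h$ around $v$ increase strictly from a unique minimum to a unique maximum and then decrease strictly. The maximum exceeds the minimum by exactly $1$.*

Let $z$ be an inner rigid bar. Its middle copy touches only $\lambda(z)$ and $\rho(z)$. Hence

$$\operatorname{sgn}(z):=h(\rho(z))-h(\lambda(z))\in\{-1,1\}.$$

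These two seams also touch the other two copies. By $(**)$, they give the minimum and the maximum there as well. Consequently, $h(\rho(e))-h(\lambda(e))$ has sign $\operatorname{sgn}(z)$ for every edge $e$ at a copy of $z$. In particular, adjacent inner rigid bars have the same sign.

It remains to show that the inner rigid bars form a connected graph. Consecutive pieces of the second rail from the top both see the inner separator directly above their joint. So it suffices to show that every inner rigid bar below this rail sees an inner rigid bar above it that is not beyond this rail. There are three cases.

- A piece that is not a lower port sees the next piece of its column through the gap. That piece is not a pivot.
- For a lower port, consider the axis opposite to its tongue. By (W2), its joint there does not contain its pivot and is bounded by separators. The port sees the separator above this joint.
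- For a separator on axis $t$, consider the joint directly above it. If this joint contains an end of a port, look upwards at the abscissa $t\pm\frac14$ in the column of that port. If it contains an end of a pivot, use the other column. Otherwise use either column. By (W2), the next bar is a rigid piece of the joint or the separator above the joint.

Thus all signs agree. Reflecting $L$ if necessary makes them positive. ∎

### Proof of Lemma 8

For a piece $z$ of $\mathcal W$, choose an end that is not loose. Let $t$ be its axis and $\sigma$ its seam in $L_0$. Define

$$\delta(z)=h(\sigma)-t .$$

By Lemma 7, the two ends of a rigid piece give the same value. We find a setting for which $\delta$ increases strictly along all arcs.

**Joints.** Let $z\to z'$ arise from consecutive ends in a joint. Choose a depth strictly between the two pieces and outside the range of their copies. The seams of both ends reach this depth. In $L_0$, the horizontal segment from the first seam to the second runs from left to right, through windows and seams.

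These windows join bars that lie between, or are equal to, the two dividers enclosing the joint. By (W2), the only such bars that are not rigid are at most one pivot and its tongue. The segment does not meet the window between these two. So every window on the segment is incident with an inner rigid bar. By Lemma 7, $h$ increases across each window, and therefore $\delta(z)<\delta(z')$.

**Switches.** Let $(a,u,b)$ be a right switch with tongue $\tau$. In $L_0$, the tongue lies below $u$. Put $\sigma_a=\rho(u)$ and $\sigma_b=\lambda(\tau)$. These are the two seams beside the window of $u\tau$.

By (W2), all neighbours of $u$ other than $\tau$ are copies of inner rigid bars. By Lemma 7, $h$ increases along the upper side of $u$ from $\lambda(u)$ to $\sigma_a$. It also increases along the lower side from $\lambda(u)$ to $\sigma_b$. These two sequences contain all seams touching $u$, so $(**)$ gives

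$$h(\lambda(u))+1=\max\{h(\sigma_a),h(\sigma_b)\}.$$

The seam $\sigma_a$ ends on the lower side of $a$, strictly to the left of its right end. The seam $\sigma_b$ ends on the upper side of $b$, also strictly to the left of its right end. By Lemma 7, $h(\sigma_a)<h(\rho(a))$ and $h(\sigma_b)<h(\rho(b))$. Hence

$$\delta(u)<\max\{\delta(a),\delta(b)\},$$

and we select a port that attains the maximum.

For a left switch, the mirrored argument gives $\delta(u)>\min\{\delta(a),\delta(b)\}$, and we select a port that attains the minimum. With this setting $\pi$, the function $\delta$ increases strictly along every arc of $D_\pi$. So $D_\pi$ is acyclic. ∎

### Proof of Theorem 2

Let $G=G(\mathcal W_F)$. This graph can be computed from $L_0$ in polynomial time. It is planar and has $O(nm)$ vertices.

Apart from its own copies and its neighbours in its column, a bar sees only bars that belong to or enclose at most two joints. Each joint has at most four ends and is accompanied by at most one loose end. So the maximum degree is bounded by an absolute constant.

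If $F$ has a not-all-equal assignment, then $G\in\mathsf{UBV}_s\subseteq\mathsf{UBV}$ by Lemmas 3 and 5 and Proposition 1. Otherwise $G\notin\mathsf{UBV}$ by Lemmas 3 and 8. Together with Theorem 1, this proves NP-completeness of both problems.

Since $\sqrt N=O(n+m)$, an algorithm with running time $2^{o(\sqrt N)}$ would solve positive NAE-SAT in time $2^{o(n+m)}$, contradicting ETH. ∎

### Proof of Lemma 9

Identify an integer $c$ with the open interval $(c-1,c)$, which we call a *cell*. Suppose that (C1) and (C2) hold. For a cell $c$, take the vertices $v$ with $c\in S_v$ and the edges $e$ with $c\in I_e$. They form disjoint paths along which $y$ is strictly monotone. Let $P(c)$ be the number of these paths. Counting vertices and edges gives

$$\sum_c P(c)=N^2-\sum_e|I_e| .$$

Given a layout as in Proposition 1(2), stretch it horizontally by the factor $N$. Let $I_e$ consist of the cells of the window of $e$, and let $s$ and $t$ be a leftmost and a rightmost bar. Then (C1) and (C2) hold. The covered cells form an interval, since $G$ is connected, and each of them has $P(c)=1$. So (C3) holds with equality.

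Conversely, suppose that all three conditions hold. By connectivity and (C1), the union of the sets $S_v$ is an interval. It contains at least $x_t-x_s+N$ cells, each with $P(c)\ge1$. By (C3), every covered cell has $P(c)=1$.

Draw $v$ with span $[x_v,x_v+N]$ at depth $y_v$, breaking ties in depth by a small perturbation. The stack over each covered cell is exactly the path of that cell. Since every $I_e$ is non-empty, the layout represents $G$. Rescaling gives a unit layout. ∎

### Proof of Theorem 3

Every stack is a path, so a graph is in $\mathsf{UBV}$ exactly when all its components are. We may assume that $G$ is connected.

We use three standard facts [5, Chapter 7]:

- a tree decomposition of width $O(k)$ can be found in time $2^{O(k)}N^{O(1)}$;
- it can be made nice, with each edge introduced at exactly one node;
- planar graphs have treewidth $O(\sqrt N)$.

Non-planar graphs can be rejected at once, so it suffices to prove the bound $N^{O(k)}$.

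Try all choices of $s,t,x_s,x_t$. For a node with bag $X$, let $E'$ be the set of edges introduced in its subtree. A *record* describes a partial solution to (C1) and (C2) on $E'$ by the following data:

- the values $x_v,y_v$ for $v\in X$;
- for each $v\in X$ and each of its two sides, the union of the intervals of the edges of $E'$ on that side;
- the sum of $|I_e|$ over $E'$.

We keep only records whose unions consist of at most $24|X|$ maximal intervals in total. There are $N^{O(k)}$ such records.

When a vertex is introduced, we try all positions consistent with the initial choice. When an edge is introduced, we try all intervals and check (C1) and (C2). When a vertex is forgotten, we drop its entries. At a join node, we combine records with equal positions and disjoint unions. At the root, we check (C3). By Lemma 9, acceptance implies $G\in\mathsf{UBV}$.

It remains to show that the data obtained from a layout respect the bound $24|X|$ at every node. Call a bounded seam $\sigma$ *mixed at $v$* if $v$ lies on $C_\sigma$ and exactly one of its two edges on $C_\sigma$ belongs to $E'$. A vertex outside $X$ has all or none of its edges in $E'$, so this forces $v\in X$. A seam that is mixed at some vertex is mixed at two or more.

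Consider the planar bipartite graph joining each seam to the vertices at which it is mixed. A simple planar graph on $X$ has at most $3|X|$ edges, so by Lemma 2 at most $6|X|$ seams have degree two. By Euler's formula, at most $2|X|$ seams have larger degree. The bipartite graph therefore has at most $2(|X|+8|X|)=18|X|$ edges.

The right endpoint of a maximal interval on one side of $v$ lies on $\rho(v)$, on an unbounded seam starting at that side, or on a seam mixed at $v$. By Lemma 2, the first two possibilities account for at most three intervals per side. The total is thus at most $6|X|+18|X|=24|X|$, as required. ∎
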